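\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[On generalized GK curves]
{On generalized GK curves and the degrees of functions on the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Duursma and Mak that, for $q\geq 3$ and odd $n\geq 3$, the Hermitian curve over $\F_{q^{2n}}$ admits no Galois covering onto the generalized Giulietti-Korchm\'aros curve. A covering would produce a function whose degree is forbidden by B\'ezout's theorem. The same argument excludes non-Galois coverings, and it applies to $q=2$ when $n\geq 5$.
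\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Throughout, curves are projective, nonsingular and geometrically irreducible. By the Hasse-Weil bound, a curve of genus $g$ over the finite field $\F_{Q^2}$ has at most
\begin{equation*}
Q^2+1+2gQ
\end{equation*}
rational points, and it is called \textit{maximal} when it has exactly this many. The standard example is the Hermitian curve
\begin{equation*}
v^Q+v=u^{Q+1},
\end{equation*}
a nonsingular plane curve of degree $Q+1$, with genus $\frac12Q(Q-1)$ and $Q^3+1$ rational points.

By a \textit{covering} we mean a nonconstant morphism $\CX\longrightarrow\CY$ of curves over $\F_{Q^2}$. In this situation $\CY$ is a \textit{subcover} of $\CX$, and a \textit{Galois subcover} if the extension of function fields is Galois. Serre observed that maximality passes to subcovers (see \cite[Proposition 6]{Lac87}), which raises the question of which maximal curves come from the Hermitian curve. Garcia and Stichtenoth \cite{GaSt06} found one that is not a Galois subcover of it, and Giulietti and Korchm\'aros \cite{GiKo09} found one, the GK curve, that is not a subcover at all.

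From now on $q$ is a prime power, $n\geq 3$ is odd, $Q=q^n$, and $\CH_n$ is the Hermitian curve over $\F_{Q^2}$. Garcia, G\"uneri and Stichtenoth \cite{GGS10} placed the GK curve, as the member $n=3$, in the family of $\F_{Q^2}$-maximal curves $\CC_n$ given by
\begin{equation}\label{eq:GGK}
\begin{aligned}
x^q+x &= y^{q+1},\\
y^{q^2}-y &= z^m, \qquad m=\frac{Q+1}{q+1}.
\end{aligned}
\end{equation}
Duursma and Mak \cite[Theorem 1.1]{DuMa12} proved that for $q\geq 3$ these generalized GK curves are not Galois subcovers of $\CH_n$. They compute the Artin character of $PGU(3,Q)$ and then compare, case by case, two expressions for the degree of the ramification divisor. Recently Ma and Wang \cite[Theorem B]{MaWa26a} removed the Galois hypothesis, and theirs is the simplest earlier proof that we know. They combine the equivalence $QP+\mathrm{Fr}(P)\sim(Q+1)P_\infty$ of \cite{FGT97}, the Weierstrass semigroup of $\CH_n$ and the pole divisors of $x$ and $y$ to write these two functions as quotients of forms whose degree is that of the covering. The first equation in \eqref{eq:GGK} then lifts to the plane, where it contradicts L\"uroth's theorem. Our purpose is to give a simpler proof of the same statement.

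\begin{theorem}\label{mainthm}
Let $q\geq 3$ and let $n\geq 3$ be odd. There is no covering $\CH_n\longrightarrow\CC_n$ over $\F_{q^{2n}}$. In particular, $\CC_n$ is not a Galois subcover of $\CH_n$.
\end{theorem}

The proof looks at a single integer, the degree of $z$ as a function on $\CH_n$. The usual bounds for a covering put it strictly between $q(Q+1)$ and $(q+1)(Q-q)$, and a nonsingular plane curve of degree $Q+1$ has no function of such a degree. As in \cite{MaWa26a}, a function is written as a quotient of forms. Here, however, a crude bound on the degree of the forms is enough, so they are found by counting coefficients, and B\'ezout's theorem does the rest. Automorphisms, the Frobenius equivalence and Weierstrass semigroups play no part, and no equation has to be lifted to the plane.

Such gaps in the degrees of functions on a plane curve are known from work of Greco and Raciti \cite{GrRa91} and of Coppens and Kato \cite{CoKa90} (see also \cite[Section 4]{DeKl94}). We need only an easy range of them, which is proved in full, in any characteristic, in Proposition \ref{propgap}. To our knowledge they have not been applied to this problem before.

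For $q=2$ the curve $\CC_3$ is a subcover of $\CH_3$ \cite{GiKo09}. For $n\geq 5$, one possible degree of a Galois covering was left open in \cite[Theorem 1.2]{DuMa12}, and it was later excluded by Giulietti, Montanucci and Zini \cite[Theorem 1.1]{GMZ16}. The criterion of \cite[Lemma 3.2]{MaWa26a} does not reach this case. Our proof covers it with one more line.

\begin{theorem}\label{mainthmq=2}
Let $q=2$ and let $n\geq 5$ be odd. There is no covering $\CH_n\longrightarrow\CC_n$ over $\F_{2^{2n}}$.
\end{theorem}

This statement can also be deduced by combining \cite{GMZ16} with a recent result of Ma and Wang \cite[Corollary 7.8]{MaWa26b}, by which a separable covering $\CH_n\longrightarrow\CC_n$ of degree at most $Q/3+1$ would be Galois. For both theorems, therefore, our contribution is the proof.

\section{The degree of a covering by the Hermitian curve}\label{seccov}

A covering factors as a power of the Frobenius morphism followed by a separable covering (see \cite[Proposition 3.10.2]{Sti09}). The Frobenius morphism maps $\CH_n$ onto itself, since $\CH_n$ is defined over the prime field. As in \cite{MaWa26a}, it therefore suffices to consider separable coverings. Galois coverings are separable to begin with.

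The next lemma records the two standard bounds, used in the same way in \cite{GiKo09,DuMa12}.

\begin{lemma}\label{lemcov}
Let $\CH_n\longrightarrow\CY$ be a separable covering of degree $d$, and suppose that the genus $g$ of $\CY$ satisfies
\begin{equation}\label{eq:hyp}
2g<(q^2-1)Q \qquad\text{and}\qquad (q+1)(2g-2)\geq q^3Q.
\end{equation}
Then $qQ<q^3d<(q+1)Q$.
\end{lemma}

\begin{proof}
Rational points map to rational points, and a fibre has at most $d$ points. With the Hasse-Weil bound for $\CY$ this gives
\begin{equation*}
Q^3+1\leq d\,(Q^2+1+2gQ)\leq d\,q^2Q^2,
\end{equation*}
so $qQ<q^3d$. The Hurwitz genus formula gives
\begin{equation*}
d\,\frac{q^3Q}{q+1}\leq d\,(2g-2)\leq Q^2-Q-2<Q^2,
\end{equation*}
so $q^3d<(q+1)Q$.
\end{proof}

\section{The degree of a function on a plane curve}\label{secgap}

The degree of a nonconstant function $f$ on a curve is the common degree of its zero divisor $(f)_0$ and its pole divisor $(f)_\infty$. It does not change when the constants are extended, so in this section we work over an algebraically closed field.

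Let $\CX\subset\PP^2$ be a nonsingular curve of degree $D$. A nonzero form $B$ of degree $t<D$ cuts out on $\CX$ an effective divisor $\dv B$ of degree $tD$. We use two textbook facts.

\begin{itemize}
\item (M.~Noether) If $f\neq 0$ is a function on $\CX$ and $\dv B\geq(f)_\infty$, then $f=A/B$ for a form $A$ of degree $t$. Indeed, $fB$ is a global section of $\CO_\CX(t)$, and it extends to the plane because $H^1(\PP^2,\CO(t-D))=0$ \cite[Theorem III.5.1]{Har77}.
\item (B\'ezout) If $A$ and $B$ are coprime forms of degree $t$, then
\begin{equation*}
\sum_{P\in\PP^2}\dim\CO_{\PP^2,P}/(A,B)=t^2,
\end{equation*}
the forms being dehomogenized near each $P$ \cite[Section 5.3]{Ful69}.
\end{itemize}

\begin{prop}\label{propgap}
Let $a\geq 1$ be an integer with $D\geq 3a+1$. No function on $\CX$ has degree $e$ with
\begin{equation*}
aD<e<(a+1)(D-a-1).
\end{equation*}
\end{prop}

\begin{proof}
Suppose that $f$ has such a degree $e$, and put $r=D-a-1\geq 2a$. A form $B$ of degree $r$ has
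\begin{equation*}
\tfrac12(r+2)(r+1)\geq(a+1)(r+1)>e
\end{equation*}
coefficients, and vanishing on the divisor $(f)_\infty$ amounts to $e$ homogeneous linear equations in them. Hence some nonzero $B$ has $\dv B\geq(f)_\infty$, and $f=A/B$ by Noether's theorem. After cancelling common factors, $A$ and $B$ are coprime forms of some degree $t\leq r$.

Let $Z$ be the pointwise minimum of $\dv A$ and $\dv B$, so that $(f)_\infty=\dv B-Z$ and $e=tD-\deg Z$. The multiplicity of $Z$ at $P\in\CX$ is the dimension of $\CO_{\CX,P}/(A,B)$, which is a quotient of $\CO_{\PP^2,P}/(A,B)$. Thus $0\leq\deg Z\leq t^2$ by B\'ezout's theorem, that is,
\begin{equation*}
t(D-t)\leq e\leq tD.
\end{equation*}
As $e>aD$, the right inequality forces $t\geq a+1$. The left one then gives
\begin{equation*}
e\geq t(D-t)=(a+1)r+(t-a-1)(r-t)\geq(a+1)r,
\end{equation*}
contrary to the choice of $e$.
\end{proof}

\section{Coverings of the generalized GK curve}\label{secpf}

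We need two known invariants of $\CC_n$ (see \cite{GGS10}), the degree of $z$ and the genus $g$:
\begin{equation}\label{eq:inv}
\deg z=q^3,\qquad 2g=(q^2-1)Q-(q^3-q^2).
\end{equation}
Both can be read off from \eqref{eq:GGK}. On the curve $x^q+x=y^{q+1}$, the function $y^{q^2}-y$ has $q^3$ simple zeros and one pole, of order $q^3$. As $m$ is prime to $q$, adjoining its $m$-th root $z$ gives a tame covering of degree $m$, totally ramified at these $q^3+1$ points and unramified elsewhere. So $z$ has $q^3$ simple zeros and $2g-2=m(q^2-q-2)+(m-1)(q^3+1)$, which is \eqref{eq:inv}.

The first condition in \eqref{eq:hyp} is clear from \eqref{eq:inv}. For the second, note that $Q\geq q^3$ gives $2g-2\geq(q^2-2)Q$, and that $(q+1)(q^2-2)>q^3$ for $q\geq 3$. For $q=2$ and $n\geq 5$ we have instead $3(2g-2)=9Q-18\geq 8Q$.

Now let $\phi:\CH_n\longrightarrow\CC_n$ be a separable covering of degree $d$, in either case. The function $z\circ\phi$ on $\CH_n$ has degree $e=q^3d$, and by Lemma~\ref{lemcov},
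\begin{equation}\label{eq:between}
qQ<e<(q+1)Q.
\end{equation}
These three integers are multiples of $q^3$, and $q^3>q(q+1)$. Therefore
\begin{equation*}
q(Q+1)<qQ+q^3\leq e\leq(q+1)Q-q^3<(q+1)(Q-q).
\end{equation*}
This contradicts Proposition \ref{propgap} with $a=q$ and $D=Q+1\geq 3q+1$. Theorems \ref{mainthm} and \ref{mainthmq=2} are proved.

\begin{remark}
For $n=3$, \eqref{eq:between} reads $q<d<q+1$ and is already impossible. This is the argument of Giulietti and Korchm\'aros \cite{GiKo09}. Proposition \ref{propgap} is all that has to be added to make it work for every $n$.
\end{remark}

\begin{remark}
The proposition also applies to the curve $\CX_n:y^{q^2}-y=z^m$, for which $2g=(q-1)(Q-q)$ and $\deg z=q^2$. This curve has at most $qQ^2$ rational points, so a covering $\CH_n\longrightarrow\CX_n$ has degree $d\geq Q/q+1$. Then $q^2d>q(Q+1)$, and Proposition \ref{propgap} yields $q^2d\geq(q+1)(Q-q)$. Since $d$ is an integer,
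\begin{equation*}
d\geq q^{n-1}+q^{n-2}-1.
\end{equation*}
For $n\geq 5$ this exceeds the lower bound $(q+1)(q^n+1)/(q^2+1)$ given for Galois coverings in \cite[Theorem 1.3]{DuMa12}. It does not rule out a covering of $\CX_n$.
\end{remark}

\end{document}
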